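\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ass}[2]{\par\medskip\noindent{\bf #1}. {\sl #2}\par\medskip}
\newcommand{\cW}{\mathcal W}\newcommand{\cS}{\mathcal S}
\newcommand{\C}{\mathbb C}\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\tn}{\tilde n}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\begin{document}
\title{Transfer factors for reductive groups:\\ the Steinberg section and a formulary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Introduction}

Orbital integrals on a reductive group and on an endoscopic group are compared by means of the transfer factor of Langlands and Shelstad ([LS]). Its definition passes through auxiliary choices, the $a$-data and $\chi$-data, and there are two classical ways of making it explicit in characteristic zero. For classical groups, Waldspurger expressed it in terms of eigenvalues and trace forms ([W]). For Lie algebras of any type, Kottwitz showed that it equals $1$ on a Kostant section ([Ko]). Bouthier deduced a group version of Kottwitz's formula from an identity of orbital integrals, in the unramified, equal characteristic setting of the fundamental lemma ([B]; see also [Wa] for that setting). For general groups, Kaletha removed the auxiliary choices by writing the factor as a product of two invariants defined on topological covers ([K2], [K3]).

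We compute the transfer factor of ordinary endoscopy for every quasi-split group over every local field, with no restriction on characteristic or ramification. Theorem A is the analogue of Kottwitz's theorem for groups. After a $z$-extension, there is an explicit $L$-embedding for which the factor equals $1$ on a Steinberg section; for any other embedding its value there is a character of the endoscopic group. The only groups excluded are those with a unitary factor in an odd number of variables, and we show that the statement can fail for $SU(3)$. Theorem B is a formula that covers these groups too. Theorem C specializes it to classical groups. It extends the untwisted formulas of [W] to all characteristics, including $2$, and to all strongly regular elements, and it corrects a sign in two of them. Twisted endoscopy, which [W] also treats, is not considered here.

The first section gives the definitions and then the statements, in 1.7. The second proves Theorems A and B by a local calculation. The third proves Theorem C.

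\section{The results}

\subsection{Notation}

Let $F$ be a local field, $F^s$ a separable closure, $\Gamma$ the Galois group and $W_F$ the Weil group. Algebraic groups are identified with their $F^s$-points. The dual of a torus $S$ is $\hat S=X^*(S)\otimes\C^\times$, and we write $u^\lambda$ for $\lambda\otimes u$.

We denote by $\langle\,,\rangle$ both the Langlands pairing of $S(F)$ with $H^1(W_F,\hat S)$ and the Tate--Nakayama pairing of $H^1(F,S)$ with $\hat S^\Gamma$. They are functorial. For an induced torus, the first is given by Shapiro's lemma and class field theory. If $z$ is a $1$-cocycle of $\Gamma$ in $\mathrm{Hom}(S_1,S_2)$, if $p\in S_1(F)$ and $\kappa\in\hat S_2^\Gamma$, then
\begin{equation}\label{dual}
\langle z(p),\kappa\rangle=\langle p,z^*(\kappa)\rangle .
\end{equation}
Indeed, up to a universal sign in the exponent, both sides are given by the invariant of the cup product of $p$, $z$ and the image of $\kappa$ in $H^1(\Gamma,X^*(S_2))$; cf.\ [KS1, A.3]. We normalize the Tate--Nakayama pairing so that (\ref{dual}) holds. The opposite convention amounts to replacing the endoscopic element $s$ by $s^{-1}$; see [KS2] for these conventions.

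\subsection{Groups and endoscopic data}

Let $G$ be connected, reductive and quasi-split over $F$. Fix an $F$-pinning. It gives opposite Borel subgroups $B=TU$ and $B^-=TU^-$, simple roots $\alpha_i$, reflections $s_i$, and homomorphisms $SL_2\to G_{sc}$. Let $x_{-i}(p)$ and $n_i$ be the images of $\mat10p1$ and $\mat01{-1}0$. Put $X=X^*(T)$. Let $R$ be the root system, $Y$ the coroot lattice, $W$ the Weyl group, and $\cW=W\rtimes W_F$. For $\omega\in\cW$, put
$$R(\omega)=\{\alpha>0;\ \omega^{-1}\alpha<0\}.$$
Let $n:W\to G_{sc}$ and $\hat n:\cW\to{}^LG$ be the Tits sections defined by the pinnings.

Fix an endoscopic datum $(H,s,\mathcal H)$, not necessarily elliptic, with $\mathcal H\subset{}^LG$ and $s\in\hat T$. The element $s$ defines a character $\kappa:Y\to\C^\times$. The root system of $H$ is $R_H=\{\alpha;\ \kappa(\alpha^\vee)=1\}$, with the induced positivity and with Weyl group $W_H$. The normalizer of $\hat T$ in $\mathcal H$ has as its image in $\cW$ a group
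$$\cW_H=W_H\rtimes\{w_H;\ w\in W_F\}$$
which fixes $\kappa$. Here $w_H$ lifts $w$ and preserves the positive roots of $H$.

By an $L$-embedding we mean an $L$-isomorphism $\xi:{}^LH\to\mathcal H$ which is the identity on $\hat H$. The group $^LH$ and its Tits section $\hat n_H$ are defined by a pinning of $\hat H$ relative to $\hat T$ and to these positive roots. Changing this pinning amounts to conjugating $\xi$ by $\hat T$, which does not affect transfer factors.

We shall use two conditions.

(A) There is a $\Gamma$-equivariant family $\varpi_i\in X$ with $\langle\varpi_i,\alpha_j^\vee\rangle=\delta_{ij}$.

(B) The simple roots can be coloured black and white, $\Gamma$-invariantly, so that adjacent roots have different colours.

Condition (A) is no restriction. Adjoining free generators $\varpi_i$ to $X$ defines a $z$-extension of $G$ which satisfies (A). For this extension $L$-embeddings exist, and its transfer factors give those of $G$ ([LS, 4.4]). A tree has exactly two proper colourings, so (B) fails only when a component of type $A_{2n}$ is flipped by its stabilizer in $\Gamma$. We call such a component odd unitary.

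Suppose that (A) and (B) hold. Let $n_\circ$, resp.\ $n_\bullet$, be the product of the commuting elements $n_i$ for $i$ white, resp.\ black. Put $T_0=\bigcap_i\ker\varpi_i$ and
$$\Sigma=U\,n_\circ^{-1}\,T_0\,n_\bullet^{-1}\,U.$$
This variety is defined over $F$. If $G$ is semisimple, it contains the Steinberg section $\prod_iU_{\alpha_i}n_i^{-1}$ of [St], the white indices being written first.

\subsection{Polarizations}

Let $\cS=-\cS$ be a finite $\cW$-stable subset of $X\setminus\{0\}$, possibly empty. Let $X'$ be the lattice generated by $X$ and symbols $[\lambda]$, for $\lambda\in\cS$, subject to $[\lambda]-[-\lambda]=\lambda$. A point of the corresponding torus $T'$ is a pair $(t,(x_\lambda))$ with $x_\lambda/x_{-\lambda}=\lambda(t)$.

A {\it polarization} is such a set $\cS$ together with a $\Gamma$-invariant element $M\in Y\otimes X'\otimes\mathbb Q$ such that, for every $i$,
$$(s_i-1)M=\alpha_i^\vee\otimes(\pi_i+\alpha_i/2)\quad\text{with }\pi_i\in X'.$$
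We then put
$$m(\omega)=(\omega-1)M-\tfrac12\sum_{\alpha\in R(\omega)}\alpha^\vee\otimes\alpha .$$
We shall see in 2.1 that $m(\omega)$ lies in $Y\otimes X'=\mathrm{Hom}(T',T_{sc})$.

{\bf (a) Under (A) and (B).} Take $\cS=\emptyset$. The weight $\alpha_i^0=\alpha_i-\sum_j\langle\alpha_i,\alpha_j^\vee\rangle\varpi_j$ is fixed by $W$. With $\varpi_i^\vee\in Y\otimes\mathbb Q$ the fundamental coweights, put
$$M=\tfrac12\sum_{i\text{ black}}\alpha_i^\vee\otimes\varpi_i+\tfrac12\sum_{i\text{ white}}\varpi_i^\vee\otimes\alpha_i^0 .$$
Applying $s_i-1$ gives $\pi_i=-\varpi_i$ for $i$ black, and $\pi_i=\varpi_i-\alpha_i$ for $i$ white.

{\bf (b) Equivariant families.} Let $(\pi_\alpha)_{\alpha\in R}$ be a $\cW$-equivariant family in $X'$ with $\pi_{-\alpha}=\pi_\alpha+\alpha$. Then $M=-\frac12\sum_{\alpha>0}\alpha^\vee\otimes(\pi_\alpha+\alpha/2)$ is a polarization, and $m(\omega)=\sum_{\alpha\in R(\omega)}\alpha^\vee\otimes\pi_\alpha$.

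{\bf (c) Under (A) alone.} Consider an odd unitary component $A_{2n}$, with end vertices $i,j$ and highest root $\alpha_{\max}$. Let $\lambda_1,\dots,\lambda_{2n+1}$ be the $W$-orbit of $\varpi_i$, and let $\nu=\varpi_i+\varpi_j-\alpha_{\max}$, which is fixed by $W$. Put $\epsilon_k=\lambda_k+n\nu-\sum_l\lambda_l$. Exchanging $i$ and $j$ replaces $\lambda_k$ by $\nu-\lambda_k$, hence $\epsilon_k$ by $-\epsilon_k$. So the set $\cS$ of all the $\pm\epsilon_k$, over all odd unitary components, is $\cW$-stable. On these components use (b), with $\pi_{\epsilon_k-\epsilon_l}=[-\epsilon_k]+[\epsilon_l]$. On the others use (a). The sum of the two elements $M$ is a polarization of $G$.

\subsection{The invariant of a strongly regular element}

Fix a polarization. Let $\gamma\in G(F)$ be strongly regular, with centralizer $S$. A {\it frame} is an element $h\in G_{sc}$ such that $hTh^{-1}=S$. Put $t_h=h^{-1}\gamma h$. For $\sigma\in\Gamma$, let $\omega_\sigma\in W$ be the image of $h^{-1}\sigma(h)$, and define $\varphi:W_F\to\cW$ by $\varphi(w)=\omega_w\rtimes w$.

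The frame identifies $S$ with the twist of $T$ by $\varphi$. The twist $S'$ of $T'$ does not depend on $h$, up to canonical isomorphism. The kernel of $S'\to S$ is an induced torus, so $\gamma$ lifts to some $\gamma'\in S'(F)$. Let $t'_h\in T'$ be the element corresponding to $\gamma'$ in the frame $h$. If $\cS=\emptyset$, then $\gamma'=\gamma$. For $\omega\in W$, put
$$h\cdot\omega=h\,\Big(\prod_{\alpha\in R(\omega)}\alpha^\vee(\alpha(t_h)-1)\Big)\,m(\omega)(t'_h)\,n(\omega).$$
We show in 2.2 that this is a right action of $W$ on frames, and that
$$k_\sigma=(h\cdot\omega_\sigma)\,\sigma(h)^{-1}$$
is a cocycle whose class $\inv(\gamma')\in H^1(F,S_{sc})$ does not depend on $h$.

\subsection{Modified Tits lifts}

Extend $\kappa$ to a map $Y\otimes X'\to\hat T'$ by $\kappa(y\otimes\lambda)=\kappa(y)^\lambda$. Fix a set $\mathcal P$ of representatives of $\C^\times\setminus\{\pm1\}$ modulo inversion. For $\omega\in\cW_H$, put
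$$\tau(\omega)=\kappa(m(\omega))\prod_{\alpha\in R(\omega),\ \kappa(\alpha^\vee)\in\mathcal P}(-\kappa(\alpha^\vee))^\alpha,\qquad \tn(\omega)=\tau(\omega)\hat n(\omega).$$
The element $\tn(\omega)$ lies in the pushout along $\hat T\subset\hat T'$ of the normalizer of $\hat T$ in $^LG$. It lies in $^LG$ if $\cS=\emptyset$. Given an $L$-embedding $\xi$, and $\omega=uw_H$ with $u\in W_H$, put
$$d(\omega)=\xi(\hat n_H(u)\rtimes w)\,\hat n(\omega)^{-1}\in\hat T,\qquad\zeta(\omega)=d(\omega)\tau(\omega)^{-1}\in\hat T'.$$

\subsection{Classical groups}

We use the parameters of [W]. Let $G$ be the quasi-split symplectic, special orthogonal or unitary group of a space $(V,q)$. In the orthogonal case, $\dim V\ge3$ and $q$ is the polar form of the quadratic form. In the unitary case, $V$ has dimension $N$ over a separable quadratic extension $E\subset F^s$, and $q$ is linear in the second variable. In the other cases put $E=F$. Let $e\in V$ span the highest weight line over $E$, let $\omega_0\in W$ be the longest element, and put
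$$\eta=q(n(\omega_0)e,e)\in E^\times.$$

Let $\gamma$ and $S$ be as in 1.4. The nonzero weights of $S$ in $V\otimes_FF^s$ form a $\Gamma$-set with an involution. This defines an \'etale $E$-algebra $A$ with an involution $a\mapsto\bar a$, whose fixed algebra we call $A_0$. The element $\gamma$ becomes an element $y\in A$ with $y\bar y=1$. The sum of the nonzero weight spaces descends to a free $A$-module of rank one, on which
$$q(v,v')=\mathrm{trace}_{A/E}(c\,\bar vv')$$
for some $c\in A^\times$. By Hilbert's Theorem 90, choose $x\in A^\times$ with $x/\bar x=y$. Let $P$ be the characteristic polynomial of $y\in A$ over $E$, and $Q$ that of $y+\bar y\in A_0$ over $F$. Define $C$ as follows.

{\bf Symplectic case.} $C=\eta^{-1}c\,Q'(y+\bar y)\,(y-\bar y)\,N_{A/F}(x)$.

{\bf Odd orthogonal case.} $C=-\eta^{-1}c\,Q'(y+\bar y)\,N_{A/F}(x)$.

{\bf Even orthogonal case.} $C=\eta^{-1}c\,Q'(y+\bar y)\,N_{A/F}(x)$.

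{\bf Unitary case.} $C=\eta^{-1}c\,P'(y)\,\bar x^{N-2}\,N_{A/E}(\bar x)$.

We take the elliptic endoscopic data of [W, 1.8]. Thus $s$ has eigenvalues $\pm1$ in the standard representation, and $H=H^-\times H^+$ accordingly. Through $\xi$, the standard representation restricts on $\hat H\rtimes W_E$ to
$$(\mathrm{Std}^-\otimes\mu^-)\oplus(\mathrm{Std}^+\otimes\mu^+),$$
where $\mu^\pm$ are characters of $E^\times$. For an even orthogonal group, the Weil group acts in $\mathrm{Std}$ through the exchange of the two middle basis vectors. In the orthogonal cases, $\mu^\pm=1$. In the symplectic case, $\mu^-=1$ and $\mu^+$ is the character of order at most $2$ defined by the splitting field of the even orthogonal group $H^-$. In the unitary case, $\mu^\pm$ restricts to $\sgn_{E/F}^{N^\mp}$ on $F^\times$, where $H^\pm=U(N^\pm)$.

\subsection{The transfer factor}

Let $\Delta$ be the factor $\Delta_0$ of [LS, 3.7] attached to the pinning of $G$ and to $\xi$, with $\Delta_{IV}$ omitted. The same definition applies in positive characteristic ([D]). Let $\gamma_H\in H(F)$ and $\gamma\in G(F)$ be corresponding strongly regular elements. This means that a Borel subgroup of $H$ containing the centralizer $S_H$ of $\gamma_H$, and a frame $h$, give an $F$-isomorphism $S_H\simeq S$ sending $\gamma_H$ to $\gamma$. We call $h$ {\it adapted}. Then $\varphi$ takes its values in $\cW_H$, and $\kappa$ becomes a $\Gamma$-fixed element of the dual of $S_{sc}$.

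\ass{Theorem A}{Assume (A) and (B), and use the polarization 1.3(a).

(i) Every strongly regular $\gamma\in G(F)$ is stably conjugate to an element $\gamma_0\in\Sigma(F)$, which is unique up to conjugation by $U(F)$.

(ii) For a suitable pinning of $\hat H$, the map $\xi_0(g\rtimes w)=g\,\tn(w_H)$ is an $L$-embedding. Up to conjugation by $\hat T$, every $L$-embedding is of the form $\xi=\lambda\xi_0$ with $\lambda\in Z^1(W_F,Z(\hat H))$.

(iii) For this $\xi$, we have $\Delta(\gamma_H,\gamma_0)=\langle\gamma_H,\lambda\rangle$. In particular $\Delta(\gamma_H,\gamma_0)=1$ when $\xi=\xi_0$. If $\gamma=g\gamma_0g^{-1}$ with $g\in G_{sc}$, then
$$\Delta(\gamma_H,\gamma)=\langle\gamma_H,\lambda\rangle\,\langle\,\sigma\mapsto g^{-1}\sigma(g),\,\kappa\rangle^{-1}.$$}

Here $\gamma_H\mapsto\langle\gamma_H,\lambda\rangle$ is the character of $H(F)$ attached to $\lambda$.

\ass{Theorem B}{For any quasi-split $G$, any polarization and any $\xi$, the map $\zeta$ is a cocycle of $\cW_H$, and
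$$\Delta(\gamma_H,\gamma)=\langle\inv(\gamma'),\kappa\rangle\,\langle\gamma',\zeta\circ\varphi\rangle.$$
For the polarization 1.3(c), $\zeta$ is cohomologous to the inflation of a cocycle $\lambda:W_F\to(\hat T')^{W_H}$. The last factor is then $\langle\gamma',\lambda\rangle$, with $\lambda$ independent of the torus $S$.}

For a classical group, the correspondence with $\gamma_H$ gives a decomposition $A=A^-\times A^+$. We denote components by superscripts. Let $\sgn_{A^-/A_0^-}$ be the product of the norm residue characters of the field factors of $A_0^-$.

\ass{Theorem C}{In the situation of 1.6, $C$ belongs to $A_0^\times$, and
$$\Delta(\gamma_H,\gamma)=\mu^-(N_{A^-/E}(x^-))\,\mu^+(N_{A^+/E}(x^+))\,\sgn_{A^-/A_0^-}(C^-).$$}

\subsection{Complements}

{\bf Split data.} If $G$ and $H$ are split, then $w_H=w$ and $\xi_0$ is the obvious inclusion. This covers all endoscopic groups of $G_2$, $F_4$ and $E_8$.

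{\bf Inner forms.} The factor of a pure or rigid inner twist is by definition the quasi-split factor at a stable conjugate, multiplied by a pairing with the relative position ([K1], [D]). Under (A) and (B), one can take $\gamma_0$ as this conjugate. For pure inner twists of classical groups, the relative position is the ratio of the two parameters $c$. So Theorem C holds for them unchanged, with $\eta$ computed in the quasi-split space.

{\bf Comparison with [W].} Suppose that $F$ has characteristic zero and that $1+y$ is invertible. Take $x=1+y$, so that $N_{A/E}(x)=(-1)^{[A:E]}P(-1)$. The constant called $\eta$ in [W] is our $-\eta$, $2\eta$ or $(-1)^{N-1}\eta$ in the symplectic, orthogonal or unitary case. One recovers [W, 1.10] in the orthogonal and odd unitary cases. There are two differences from the formulas in the arXiv version.

In the symplectic case, the sign $\mu^+(N_{A^+/F}(x^+))$ is absent there. One can see directly that it is needed. Take $G=Sp(4)$, $H=SO(2)\times Sp(2)$, and $\gamma=(a,\gamma_1)$ in the Levi subgroup $GL_1\times Sp(2)$. The embedding $\xi$ twists the $GL_1$ coordinate by $\mu^+$, so $\Delta$ must vary as $\mu^+(a)$. But $C^-$ is independent of $a$ modulo norms.

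In the even unitary case, [W] has our $\eta$ in place of $\eta^{-1}$, which changes the result by the constant $\sgn_{E/F}(-1)^{N^-}$. As a check, take $N^\pm=1$ and $\mu^\pm=1$. On $SU(2)=Sp(2)$, our unitary and symplectic formulas both give $\sgn_{E/F}$ of the lower left entry.

{\bf Condition (B) cannot be dropped from Theorem A.} Suppose that $-1$ is not a norm from $E$, for example $F=\mathbb R$. Restrict Theorem C, with $N^-=1$ and $N^+=2$, to $SU(3)$. If $y^-=1$, both $x^-$ and $N_{A^+/E}(x^+)$ lie in $F^\times$, so $\Delta^2=1$. If $y^-=-1$, both lie in $\iota F^\times$, where $\bar\iota=-\iota$, so $\Delta^2=\sgn_{E/F}(\iota^2)=-1$. Changing $\xi$ multiplies $\Delta$ by a character of $y^-$, which alters neither value of $\Delta^2$. Hence no choice of $\xi$ and of base points in the stable classes makes $\Delta$ constant.

\section{Proof for reductive groups}

\subsection{An auxiliary torus}

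Let $\tilde X$ be generated by $X'$ and new symbols $e_\alpha$, for $\alpha\in R$, subject to $e_\alpha-e_{-\alpha}=\alpha$. Let $\tilde T$ be the corresponding torus and $\hat{\tilde T}\supset\hat T'$ its dual. This is an algebraic form of the covers of [K2]. Put
$$z(\omega)=m(\omega)+\sum_{\alpha\in R(\omega)}\alpha^\vee\otimes e_\alpha .$$
Since $e_\alpha-\alpha/2$ is unchanged when $\alpha$ is replaced by $-\alpha$,
$$z(\omega)=(\omega-1)\Big(M-\tfrac12\sum_{\alpha>0}\alpha^\vee\otimes(e_\alpha-\alpha/2)\Big).$$
So $z$ is a cocycle of $\cW$. It vanishes on $W_F$, and $z(s_i)=\alpha_i^\vee\otimes(e_{\alpha_i}+\pi_i)$. Therefore it takes its values in $Y\otimes\tilde X$, and $m$ takes its values in $Y\otimes X'$.

Let $R(\omega,\omega')$ be the set of $\alpha\in R(\omega)$ with $(\omega\omega')^{-1}\alpha>0$. By [LS, Lemma 2.1.A],
\begin{equation}\label{tits}
\hat n(\omega)\hat n(\omega')=\prod_{\alpha\in R(\omega,\omega')}(-1)^\alpha\cdot\hat n(\omega\omega').
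\end{equation}
The same relation holds for $n$, with $\alpha^\vee(-1)$ in place of $(-1)^\alpha$. Inspecting the signs of $\alpha$, $\omega^{-1}\alpha$ and $(\omega\omega')^{-1}\alpha$ gives an identity of characteristic functions:
\begin{equation}\label{count}
1_{R(\omega)}+1_{\omega R(\omega')}-1_{R(\omega\omega')}=1_{R(\omega,\omega')}+1_{-R(\omega,\omega')}.
\end{equation}

\ass{Lemma}{Let $X_1\subset X_2$ be lattices with an action of a finite group $\Phi$, such that $X_2/X_1$ is a permutation module. Then $H^1(\Phi,X_1\otimes\C^\times)\to H^1(\Phi,X_2\otimes\C^\times)$ is injective.}

Proof. The invariants of $(X_2/X_1)\otimes\C^\times$ form a torus, hence a divisible group. Every invariant is therefore a norm, and lifts to an invariant of $X_2\otimes\C^\times$. $\square$

\subsection{The term $\Delta_I$}

Choose $a$-data for $S$. For a frame $h$, transport them to $R$, and put
$$b_\alpha=\frac{\alpha(t_h)-1}{a_\alpha},\qquad J_h(\omega)=\prod_{\alpha\in R(\omega)}\alpha^\vee(a_\alpha)\cdot n(\omega).$$
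Since $a_{-\alpha}=-a_\alpha$, we have $b_\alpha/b_{-\alpha}=\alpha(t_h)$. So $p_h=(t'_h,(b_\alpha))$ is a point of $\tilde T$. It is an $F$-point of the twist of $\tilde T$ by $\varphi$. By definition,
$$h\cdot\omega=h\,z(\omega)(p_h)\,J_h(\omega).$$
Relations (\ref{tits}) and (\ref{count}) give $J_h(\omega)J_{h\cdot\omega}(\omega')=J_h(\omega\omega')$. Moreover $p_{h\cdot\omega}=\omega^{-1}p_h$ and $z$ is a cocycle. Thus we have a right action of $W$. It commutes with left multiplication by $S_{sc}$, and $\sigma(h\cdot\omega)=\sigma(h)\cdot\sigma(\omega)$. It follows that $k_\sigma$ is unchanged when $h$ is replaced by $h\cdot\omega$, and changes by a coboundary when $h$ is multiplied by an element of $S_{sc}$.

The splitting invariant of [LS, 2.3] is the class of the cocycle $hJ_h(\omega_\sigma)\sigma(h)^{-1}$. Our $k_\sigma$ is its product with the cocycle $h\,z(\omega_\sigma)(p_h)\,h^{-1}$. This proves the assertions of 1.4.

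From now on, until 2.4, $h$ is adapted and $p=p_h$. We compute $\Delta$ with the admissible embedding that sends $\gamma_H$ to $\gamma$. Then $\Delta_{III_1}=1$, and we write $\Delta_{III}$ for $\Delta_{III_2}$. The term $\Delta_I$ is the pairing of the splitting invariant with $\kappa$. Put $z_\kappa(\omega)=\kappa(z(\omega))$; this is a cocycle of $\cW_H$ in $\hat{\tilde T}$. By (\ref{dual}),
\begin{equation}\label{one}
\Delta_I=\langle\inv(\gamma'),\kappa\rangle\,\langle p,z_\kappa\circ\varphi\rangle^{-1}.
\end{equation}

\subsection{Calculation of $\Delta_{II}\Delta_{III}$}

This step recasts calculations of [LS, 2.5] and [K2] in the torus $\tilde T$. Put
$$f(\omega)=\prod_{\alpha\in R(\omega)}(-1)^{e_\alpha},\qquad f_H(\omega)=\prod_{\alpha\in R(\omega)\cap R_H}(-1)^{e_\alpha}.$$
In this subsection $W_F$ and $\Gamma$ act through $\varphi$, and $R(w)=R(\varphi(w))$. Choose $\chi$-data that are trivial on the asymmetric orbits. By [LS, 3.5], $\Delta_{III}=\langle\gamma,(d\circ\varphi)\prod_\beta r_\beta^{-1}\rangle$, where $\beta$ runs through representatives of the $\Gamma\times\{\pm1\}$-orbits in $R\setminus R_H$. We recall the cochains $r_\beta$ in the form given in [W, 2.4].

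If $\beta$ is asymmetric, $r_\beta(w)=\prod_{\alpha\in\Gamma\beta\cap R(w)}(-1)^\alpha$. In this case put $\Theta_\beta=1$.

If $\beta$ is symmetric, choose $w_*$ with $w_*\beta=-\beta$. Choose $w_1,\dots,w_l$ so that the $\beta_k=w_k^{-1}\beta$ are the positive elements of $\Gamma\beta$. Put $w_{-k}=w_*w_k$ and $\beta_{-k}=-\beta_k$. Write $w_kw=v_k(w)w_{k'}$, with $v_k(w)$ fixing $\beta$. Then
$$r_\beta(w)=\prod_{k>0}\chi_\beta(v_k(w))^{\beta_k},\qquad\text{and we put}\quad\Theta_\beta(w)=\prod_{k\ne0}\chi_\beta(v_k(w))^{e_{\beta_k}}.$$
The cocycle $\Theta_\beta$ is the image of $\chi_\beta$ under Shapiro's isomorphism, so $\langle p,\Theta_\beta\rangle=\chi_\beta(b_\beta)$. Hence $\Delta_{II}=\langle p,\prod_\beta\Theta_\beta\rangle$.

Let $k>0$. If $k'>0$, then $v_{-k}(w)=w_*v_k(w)w_*^{-1}$. If $k'<0$, that is, if $\beta_k\in R(w)$, then $v_{-k}(w)=w_*v_k(w)w_*$. Conjugation by $w_*$ inverts $\chi_\beta$, and $\chi_\beta(w_*^2)=-1$. Therefore
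$$\Theta_\beta(w)r_\beta(w)^{-1}=\prod_{\alpha\in\Gamma\beta\cap R(w)}(-1)^{e_{-\alpha}}.$$
Now, for a $\Gamma$-stable subset $O\subset R$, the coboundary of $\prod_{\alpha\in O,\,\alpha>0}(-1)^{e_\alpha}$ is
$$w\mapsto\prod_{\alpha\in O\cap R(w)}(-1)^{e_\alpha}\prod_{\alpha\in(-O)\cap R(w)}(-1)^{e_{-\alpha}}.$$
Take $O=-\Gamma\beta$. In both cases we find that $\Theta_\beta r_\beta^{-1}$ differs by a coboundary from the product of the $(-1)^{e_\alpha}$ over $\alpha\in(\pm\Gamma\beta)\cap R(w)$. Multiplying over $\beta$,
\begin{equation}\label{two}
\Delta_{II}\Delta_{III}=\langle p,(f_H\,d\,f^{-1})\circ\varphi\rangle.
\end{equation}

\subsection{Cancellation of the auxiliary data}

We work in the pushout along $\hat T\subset\hat{\tilde T}$ of the normalizer of $\hat T$ in $^LG$. Since $(-1)^{e_\alpha+e_{-\alpha}}=(-1)^\alpha$, relations (\ref{tits}) and (\ref{count}) show that $f\hat n$ is a homomorphism on $\cW$. Hence $z_\kappa f\hat n$ is a homomorphism on $\cW_H$. The same relations in $^LH$ show that $f_H\,d\,\hat n$ is a homomorphism on $\cW_H$.

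Put $g_\alpha=-\kappa(\alpha^\vee)$, so that $g_{-\alpha}=g_\alpha^{-1}$ and
$$z_\kappa(\omega)f(\omega)=\kappa(m(\omega))\prod_{\alpha\in R(\omega)}g_\alpha^{e_\alpha}.$$
The roots with $\kappa(\alpha^\vee)=1$ contribute $f_H(\omega)$ to the product, and those with $\kappa(\alpha^\vee)=-1$ contribute $1$. To treat the others, put
$$v_0=\prod_{\alpha>0,\ \kappa(\alpha^\vee)\in\mathcal P}g_\alpha^{e_{-\alpha}}.$$
Since $\omega\in\cW_H$ fixes $\kappa$,
$$v_0\,\omega(v_0)^{-1}=\prod_{\alpha\in R(\omega),\ \kappa(\alpha^\vee)\in\mathcal P}g_\alpha^{e_\alpha-\alpha}\prod_{\alpha\in R(\omega),\ \kappa(\alpha^\vee)^{-1}\in\mathcal P}g_\alpha^{e_\alpha}.$$
Comparing with the definition of $\tau$, we obtain
\begin{equation}\label{conj}
z_\kappa(\omega)f(\omega)\hat n(\omega)=v_0\,f_H(\omega)\tn(\omega)\,v_0^{-1}.
\end{equation}
In particular $f_H\tn$ is a homomorphism on $\cW_H$. This fact does not involve $\xi$.

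The map $\zeta$ is the quotient of the homomorphisms $f_H\,d\,\hat n$ and $f_H\tn$, so it is a cocycle. By (\ref{conj}), it is cohomologous in $\hat{\tilde T}$ to $z_\kappa^{-1}f_H\,d\,f^{-1}$. Multiplying (\ref{one}) and (\ref{two}) gives
$$\Delta(\gamma_H,\gamma)=\langle\inv(\gamma'),\kappa\rangle\langle p,\zeta\circ\varphi\rangle.$$
Since $\zeta$ takes its values in $\hat T'$, we may replace $p$ by its image $\gamma'$. This is the formula of Theorem B.

\subsection{The restriction to $W_H$ and the embedding $\xi_0$}

Let $\beta$ be a simple root of $R_H$. A nonzero root vector $E_\beta$ of $\hat G$ for $\beta^\vee$ defines a Tits lift $n(E_\beta)$ of $s_\beta$. We have $n(uE_\beta)=u^\beta n(E_\beta)$, so these lifts form one $\hat T$-conjugacy class. We claim:
\begin{equation}\label{rank}
\tn(s_\beta)\text{ is conjugate to }n(E_\beta)\text{ under }\hat T'.
\end{equation}
Write $\beta=\omega\alpha_i$ with $\omega\in W$. Applying the homomorphism $f\hat n$ to $s_\beta=\omega s_i\omega^{-1}$ shows that $f(s_\beta)\hat n(s_\beta)$ is conjugate under $\hat{\tilde T}$ to $(-1)^{e_\beta}n(E_\beta)$. The cocycle relation gives
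$$z(s_\beta)=(1-s_\beta)z(\omega)+\omega z(s_i).$$
The last term lies in $\beta^\vee\otimes\tilde X$, which $\kappa$ kills. So $z_\kappa(s_\beta)\in(1-s_\beta)\hat{\tilde T}$. Since $f_H(s_\beta)=(-1)^{e_\beta}$, relation (\ref{conj}) now gives
$$\tn(s_\beta)n(E_\beta)^{-1}\in\hat T'\cap(1-s_\beta)\hat{\tilde T}.$$
By Lemma 2.1, this intersection is $(1-s_\beta)\hat T'$. This proves (\ref{rank}).

{\bf End of the proof of Theorem B.} By (\ref{rank}), the class of $\zeta$ is trivial on $\{1,s_\beta\}$. By conjugation, it is trivial on the subgroup generated by any reflection of $W_H$. For the polarization 1.3(c), $X'/X$ is the permutation module on the pairs $\pm\epsilon_k$. The stabilizer of such a pair in $W_H$ is that of $\epsilon_k$, so it is generated by reflections. Shapiro's lemma shows that the image of $\zeta$ in $H^1(W_H,(X'/X)\otimes\C^\times)$ is trivial.

After changing $\zeta$ by a coboundary, we may thus assume $\zeta(W_H)\subset\hat T$. Lemma 2.1 then gives $\zeta(s_\beta)\in(1-s_\beta)\hat T$, that is, $\zeta(s_\beta)=u_\beta^\beta$ with $u_\beta\in\C^\times$. The simple coroots of $H$ are linearly independent, so there is $v\in\hat T$ with $\beta^\vee(v)=u_\beta$ for all simple $\beta$. Then $\zeta(\omega)=v\,\omega(v)^{-1}$ on $W_H$. After dividing by this coboundary, $\zeta$ is trivial on $W_H$, and is therefore an inflation as asserted.

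{\bf Proof of Theorem A(ii).} Here $T'=T$. By (\ref{rank}), we can choose root vectors with $n(E_\beta)=\tn(s_\beta)$. They form a pinning of $\hat H$. Since $f_H\tn$ is a homomorphism and $f_H(w_H)=1$, the map $w\mapsto\tn(w_H)$ is a homomorphism, and
$$\tn(w_H)\,n(E_\beta)\,\tn(w_H)^{-1}=n(E_{w_H\beta}).$$
If all roots are primitive in $X$, then $n(E_\beta)$ determines $E_\beta$, so $\tn(w_H)$ preserves the pinning.

In general, let $X_+$ be the direct sum of the root lattice and of the free group on the $\varpi_i$. It defines a group $G_+$ with the same roots and coroots, which satisfies (A) and (B) and whose roots are primitive. The map $X_+\to X$ induces a pinned homomorphism $^LG_+\to{}^LG$, which is an isomorphism on root subgroups. The construction of $\tn$ uses only $M$, $\kappa$, $\mathcal P$ and $\cW_H$, and commutes with this homomorphism. The image of the pinning obtained for $G_+$ has the required properties.

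So $\xi_0$ is an $L$-embedding. Two $L$-embeddings for the same pinning induce the same automorphisms of $\hat H$, so they differ by a cocycle $\lambda$ in $Z(\hat H)$. This proves (ii).

For $\xi=\lambda\xi_0$, we have $\zeta(s_\beta)=1$ and $\zeta(w_H)=\lambda(w)$, hence $\zeta\circ\varphi=\lambda$. Theorem B becomes
\begin{equation}\label{almost}
\Delta(\gamma_H,\gamma)=\langle\inv(\gamma),\kappa\rangle\langle\gamma_H,\lambda\rangle.
\end{equation}

\subsection{The invariant on $\Sigma$}

Number the simple roots with the white ones first, and put $\mathbf c=s_1\cdots s_r$. Then $\Sigma\subset B\mathbf cB$. We first recall a special case of Deodhar's decomposition:
\begin{equation}\label{deo}
U^-\cap B\mathbf cB=\{x_{-1}(p_1)\cdots x_{-r}(p_r);\ \text{all }p_i\ne0\}.
\end{equation}
Indeed, $B\mathbf cB/B$ consists of the cosets $g_1\cdots g_rB$, where each $g_i$ is either $n_i$ or $x_{-i}(p_i)$ with $p_i\ne0$. The indices are distinct, so the $n_i$ which occur can be moved to the right while the other factors stay in $U^-$. The coset therefore meets $U^-$ exactly when no $n_i$ occurs.

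Next, an identity in $SL_2$ shows that $x_{-i}(p)$ lies in the double coset modulo $U$ of $n_i^{-1}\alpha_i^\vee(p)=\alpha_i^\vee(p^{-1})n_i^{-1}$. For $t\in T$, it follows that
$$t\prod_ix_{-i}(p_i)\in U\,n_\circ^{-1}\Big(n_\circ tn_\circ^{-1}\prod_{i\text{ white}}\alpha_i^\vee(p_i)\prod_{i\text{ black}}\alpha_i^\vee(p_i^{-1})\Big)n_\bullet^{-1}\,U.$$
The value of $\varpi_i$ on the bracket is $(\varpi_i-\alpha_i)(t)\,p_i$ for $i$ white, and $\varpi_i(t)p_i^{-1}$ for $i$ black. Hence $\Sigma\cap tU^-$ consists of the single element
$$b(t)=t\prod_ix_{-i}(\pi_i(t)^{-1}).$$

Let $\gamma\in\Sigma$ be strongly regular, not necessarily rational, and let $h$ be a frame. Write $h=u\dot\omega v$, with $u\in U$, $v\in U^-$ and $\dot\omega$ a lift of $\omega\in W$. Then $u^{-1}\gamma u$ lies in $\omega B^-\omega^{-1}\cap B\mathbf cB$. So $U^-\cap\omega U^-\omega^{-1}$ meets $B\mathbf cB$. By (\ref{deo}), every $-\alpha_i$ is then a root of $\omega U^-\omega^{-1}$, which forces $\omega=1$. Thus the set $\mathcal O$ of frames lying in $UU^-$ contains exactly one element of each coset $hT_{sc}$ of frames.

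Let $h=uv\in\mathcal O$ and $t=t_h$. Then
\begin{equation}\label{bt}
u^{-1}\gamma u=vtv^{-1}=b(t).
\end{equation}
Fix $i$, and write $v=x_{-i}(q_i)v'$, where $v'$ is a product of elements of the other negative root subgroups. Comparing the coordinates along $-\alpha_i$ in (\ref{bt}) gives $(\alpha_i(t)-1)q_i=\pi_i(t)^{-1}$. So $q_i=a^{-1}$, where $a=\pi_i(t)(\alpha_i(t)-1)$. By definition $h\cdot s_i=h\,\alpha_i^\vee(a)n_i$. The identity
$$\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}\begin{pmatrix}0&a\\-a^{-1}&0\end{pmatrix}=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-a^{-1}&1\end{pmatrix}$$
shows that $h\cdot s_i\in UU^-$, since the conjugate of $v'$ by $\alpha_i^\vee(a)n_i$ stays in $U^-$. Thus $\mathcal O$ is stable under $W$.

If $\gamma\in\Sigma(F)$, then $\mathcal O$ is also stable under $\Gamma$. The frames $\sigma(h)$ and $h\cdot\omega_\sigma$ lie in $\mathcal O$ and in the same coset modulo $T_{sc}$. They are equal, so $\inv(\gamma)=1$. Replacing $(\gamma,h)$ by $(g\gamma g^{-1},gh)$ gives the cocycle $g\sigma(g)^{-1}$, which is conjugate by $g$ to $(g^{-1}\sigma(g))^{-1}$. With (\ref{almost}), this proves Theorem A(iii).

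Finally, let $\gamma\in G(F)$ be any strongly regular element, conjugate to $t\in T$. The element $b(t)$ is conjugate to $t$, because $t$ is regular. By (\ref{bt}), $U$ acts transitively on the conjugates of $\gamma$ that lie in $\Sigma$. It acts freely, since their centralizers are tori. This set is $\Gamma$-stable, and $H^1(F,U)=1$ because $U$ is a split unipotent group. So its rational points form a single $U(F)$-orbit. This proves Theorem A(i). $\square$

\section{Proof for classical groups}

\subsection{Choice of polarization}

Let $\cS$ be the set of nonzero weights of $T$ in $V\otimes_FF^s$. The $[\lambda]$ form a basis of $X'$, so $S'(F)=A^\times$ and we can take $\gamma'=x$. We use 1.3(b) with the following family. The last column defines $a_\alpha=\pi_\alpha(x)(\alpha(y)-1)$.
$$\begin{array}{c|c|c}
\alpha&\pi_\alpha&a_\alpha\\\hline
\lambda-\mu\quad(\mu\ne\pm\lambda)&[-\lambda]+[\mu]&x_{-\lambda}x_{-\mu}(y_\lambda-y_\mu)\\
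2\lambda\quad\text{(symplectic)}&-\lambda&y_\lambda-y_{-\lambda}\\
\lambda\quad\text{(odd orthogonal)}&[-\lambda]&x_\lambda-x_{-\lambda}
\end{array}$$
Then $h\cdot\omega=h\prod_{\alpha\in R(\omega)}\alpha^\vee(a_\alpha)\,n(\omega)$. We compute the two factors of Theorem B.

\subsection{Calculation of the invariant}

In the unitary case, write $e=e^++e^-$ in $V\otimes_FF^s$, where $E$ acts on $e^+$ through its inclusion in $F^s$, and on $e^-$ through the conjugate inclusion. In the other cases put $e^+=e^-=e$. Let $\epsilon$ be the weight of $e^+$.

Fix a $W$-orbit $\mathcal O$ of frames. For each nonzero weight $\lambda$ of $S$, exactly one of the vectors $he^\pm$, for $h\in\mathcal O$, has weight $\lambda$. Indeed, the stabilizer of the weight of $e^\pm$ is generated by simple reflections whose subgroups $SL_2$ fix $e^\pm$. Call this vector $v_\lambda$, and regard $r=\sum_\lambda v_\lambda$ as an element of $(A\otimes_FF^s)^\times$.

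We have $\sigma(\mathcal O)=k_\sigma^{-1}\mathcal O$, so $\sigma(r)=k_\sigma^{-1}r$. Hence $r\bar r$ belongs to $A_0^\times$. It represents the image of $\inv(x)$ in the $2$-torsion group $H^1(F,S)=A_0^\times/N_{A/A_0}(A^\times)$. On this group, pairing with $s$ is $\sgn_{A^-/A_0^-}$ of the first component.

Suppose that $v_\lambda=he^+$. The vector $n(\omega_0)e^-$ has weight $-\epsilon$, so
$$v_{-\lambda}=(h\cdot\omega_0)e^-=D_\lambda^{-1}\,h\,n(\omega_0)e^-,\qquad D_\lambda=\prod_{\alpha>0}a_\alpha^{\langle\epsilon,\alpha^\vee\rangle}.$$
Therefore $(c\,r\bar r)_\lambda=q(v_{-\lambda},v_\lambda)=\eta/D_\lambda$. The $D_\lambda$ are the components of an element $D\in A^\times$, and $(r\bar r)^{-1}=\eta^{-1}cD$.

In the unitary case, the table gives $D=\bar x^{N-2}N_{A/E}(\bar x)P'(y)$. In the other cases, let $l$ be the rank of $G$. We have
$$(y_\lambda-y_\mu)(y_\lambda-y_{-\mu})=y_\lambda\,(y_\lambda+y_{-\lambda}-y_\mu-y_{-\mu}).$$
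So the roots in the first row contribute $(x\bar x)^{l-2}N_{A/F}(x)\,Q'(y+\bar y)$ to $D$. There is a further factor $y-\bar y$ in the symplectic case, and $(x-\bar x)^2=-N_{A/A_0}(x-\bar x)$ in the odd orthogonal case. In every case $C$ is the product of $\eta^{-1}cD$ and a norm. Hence $C\in A_0^\times$ and
$$\langle\inv(x),\kappa\rangle=\sgn_{A^-/A_0^-}(C^-).$$

\subsection{End of the calculation}

It remains to find the character $\Psi(x)=\langle x,\zeta\circ\varphi\rangle$ of $A^\times$. Conjugating the endoscopic datum by the normalizer of $\hat T$ in $\hat G$ does not change $\Delta$, and allows us to make any given frame adapted. By Theorem B and the density of strongly regular elements, it does not change $\Psi$ either.

Let $K$ be a field factor of $A$. It is the field of definition of a weight $\lambda$ of $S$, which we can take to be the weight of $he^+$ for some frame $h$. Make $h$ adapted. By Shapiro's lemma, the restriction of $\Psi$ to $K^\times$ corresponds to the $[\epsilon]$-coordinate of $\zeta(\varphi(w))$, for $w\in W_K$.

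Such a $\varphi(w)$ fixes the dominant weight $\epsilon$. So all roots in $R(\varphi(w))$ are orthogonal to $\epsilon$, and $[\epsilon]$ does not occur in their $\pi_\alpha$. Since all $\kappa(\alpha^\vee)$ are $\pm1$, the $[\epsilon]$-coordinate of $\tau(\varphi(w))$ is $1$.

The $[\epsilon]$-coordinate of $d(\varphi(w))$ is its eigenvalue on the highest weight vector $\hat e$ of the standard representation of $\hat G$. The element $w$ fixes $\hat e$, and so does the Tits lift of any element of $W$ fixing $\epsilon$. Thus $\hat n(\varphi(w))\hat e=\hat e$. The vector $\hat e$ is also a highest weight vector of $\mathrm{Std}^\pm$, the sign being that of the algebra $A^\pm$ containing $K$. Write $\varphi(w)=uw_H$. For the same reason, $\hat n_H(u)\rtimes w$ fixes $\hat e$ in $\mathrm{Std}^\pm$; when $H^\pm=SO(2)$, this holds because $K$ splits $H^\pm$. The eigenvalue is therefore $\mu^\pm(w)$.

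So $\Psi=\mu^\pm\circ N_{K/E}$ on $K^\times$. Together with 3.2, this proves Theorem C. $\square$

\bigskip
{\bf Bibliography}

[B] A. Bouthier: {\it G\'eom\'etrisation du lemme fondamental pour l'alg\`ebre de Hecke}, arXiv:1502.07148

[D] P. Dillery: {\it Rigid inner forms over local function fields}, arXiv:2008.04472

[K1] T. Kaletha: {\it Rigid inner forms of real and $p$-adic groups}, Ann. of Math. 184 (2016), 559--632

[K2] T. Kaletha: {\it On $L$-embeddings and double covers of tori over local fields}, arXiv:1907.05173

[K3] T. Kaletha: {\it Covers of reductive groups and functoriality}, arXiv:2209.14357

[Ko] R. Kottwitz: {\it Transfer factors for Lie algebras}, Represent. Theory 3 (1999), 127--138

[KS1] R. Kottwitz, D. Shelstad: {\it Foundations of twisted endoscopy}, Ast\'erisque 255 (1999)

[KS2] R. Kottwitz, D. Shelstad: {\it On splitting invariants and sign conventions in endoscopic transfer}, arXiv:1201.5658

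[LS] R. P. Langlands, D. Shelstad: {\it On the definition of transfer factors}, Math. Ann. 278 (1987), 219--271

[St] R. Steinberg: {\it Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80

[W] J.-L. Waldspurger: {\it Les facteurs de transfert pour les groupes classiques: un formulaire}, Manuscripta Math. 133 (2010), 41--82; arXiv:0911.1615

[Wa] X. G. Wang: {\it Multiplicative Hitchin fibrations and the fundamental lemma}, arXiv:2402.19331

\end{document}
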